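\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\mon}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Arbitrary weights and separated graphs]{Leavitt path algebras of separated graphs and of graphs with arbitrary weights}
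\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara proved that the Leavitt path algebra of a vertex weighted graph is the lower Leavitt path algebra of a bipartite separated graph. We find the form which this theorem takes for arbitrary weights. For every row-finite weighted graph, $L(E,\omega)$ is a full corner of such an algebra. If the weights are at most $m$, where $m\ge 2$, then $M_n(L(E,\omega))$ is $*$-isomorphic to a lower Leavitt path algebra for $n\ge\binom m2$, to an upper one for $n\ge\binom{m+1}2-1$, and to the whole Leavitt path algebra of a separated graph for $n\ge m^2-1$. These three bounds are optimal, and we obtain the optimal bounds for each prescribed finite set of weights. For a given finite weighted graph, the $\mon$-monoid with its order-unit decides whether $M_n(L(E,\omega))$ is a lower Leavitt path algebra for all values of $n$ but one. It also decides the remaining value for strongly connected graphs, but not in general.
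\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a row-finite directed graph, and let $\omega$ assign a positive integer to each of its edges. Hazrat \cite{Haz} associated to the weighted graph $(E,\omega)$ an algebra $L(E,\omega)$, in such a way that all the algebras $L(m,n)$ of Leavitt \cite{Lea} are obtained. A second approach to $L(m,n)$ is provided by the separated graphs of Ara and Goodearl \cite{AG}, in which the edges leaving each vertex are partitioned. In both theories the monoid $\mon$ of finitely generated projective modules has been computed, in \cite{PrV} and \cite{AG} respectively, by means of the universal constructions of Bergman \cite{Berg}.

The two theories were compared by Ara \cite{Ara}. The vertices of a bipartite separated graph $(F,D)$ lie on two levels, and these determine two full corners of $L(F,D)$, the \emph{upper} and the \emph{lower} Leavitt path algebra. By \cite[Theorem 2.12]{Ara}, $L(E,\omega)$ is $*$-isomorphic to a lower Leavitt path algebra provided that $(E,\omega)$ is \emph{vertex weighted}, meaning that edges with a common source have a common weight. For a locally finite graph with arbitrary weights, \cite[Theorem 3.12]{Ara} realizes a quotient $L_1(E,\omega)$ of $L(E,\omega)$ as an upper Leavitt path algebra.

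Our aim is to remove the restriction on the weights without passing to a quotient. After some preparation in Section \ref{sec:pres}, we extend Ara's separated graph $(E(\omega),C(\omega))$ to all row-finite weighted graphs in Section \ref{sec:corner}, and we show that $L(E,\omega)$ is a full corner of its lower algebra. The main result, proved in Section \ref{sec:matrix}, says exactly how large a matrix algebra is needed in order to dispense with the corner. Let $S$ be a finite set of positive integers with largest element $m\ge2$, and put
\[
\beta=\sum_{j\in S,\ j>1}j,\qquad \alpha=\beta-m+1 .
\]
Then $M_n(L(E,\omega))$ is, for all $(E,\omega)$ with weights in $S$, $*$-isomorphic to
\begin{enumerate}[(a)]
\item a lower Leavitt path algebra if and only if $n\ge\alpha$;
\item an upper Leavitt path algebra if and only if $n\ge\beta$;
\item the Leavitt path algebra of a finitely separated graph if and only if $n\ge\alpha+\beta$.
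\end{enumerate}
Below these bounds there need not even be a ring isomorphism. In particular the conclusion of Ara's theorem holds whenever the weights are at most $2$, and it can fail when they are at most $3$. For $n=\infty$ all three realizations exist with no assumption on the weights.

In Section \ref{sec:monoid} we fix a finite weighted graph. We extract an integer $\nu$ from $\mon(L(E,\omega))$ and the class of the unit, and we prove that $M_n(L(E,\omega))$ is a lower Leavitt path algebra for $n>\nu$ and is not one for $n<\nu$. For $n=\nu$ it is one under a decomposition condition, which holds for instance when $E$ is strongly connected. This yields an explicit answer for graphs with one vertex. Without that condition we have no criterion for $n=\nu$, and our last example shows that there is none in terms of the monoid and the class of the unit.

Several of our tools are due to Preusser. The presentation and the projections of Section \ref{sec:corner} come from \cite{PrV}, where $L(E,\omega)$ is built by Bergman's constructions for finite $E$, so that section is largely a translation of his description into the language of separated graphs. He also used indecomposable elements of the monoid to distinguish certain algebras $L(E,\omega)$ from Leavitt algebras. The moves of Section \ref{sec:pres} are versions, for $*$-algebras and infinite presentations, of the shift and collapsing moves of \cite{PrM}. The closest earlier result on matrix sizes is that of Hazrat and Nam \cite{HN}: for a finite \emph{vertex weighted} graph, some matrix algebra over each full corner of $L(E,\omega)$ is again the algebra of a vertex weighted graph, although the corner itself need not be.

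\section{Bipartite separated graphs and presentations}\label{sec:pres}

We work over a field $K$ with involution, and $\N$ denotes the set of positive integers. Commutative monoids carry the algebraic pre-order: $a\le b$ means that $a+c=b$ for some $c$. An \emph{order-ideal} is a submonoid which contains all summands of its elements.

\begin{definition}[\cite{AG,Ara}]
A \emph{finitely separated graph} $(F,D)$ is a graph $F=(F^0,F^1,r,s)$ with a partition $D_v$ of each set $s^{-1}(v)$ into nonempty finite sets. The $*$-algebra $L(F,D)$ is generated by mutually orthogonal projections $v\in F^0$ and elements $e=s(e)\,e\,r(e)$, $e\in F^1$, subject to
\[
e^*f=\delta_{e,f}\,r(e)\quad(e,f\in Y),\qquad \sum_{e\in Y}ee^*=v\qquad(v\in F^0,\ Y\in D_v).
\]
We call $(F,D)$ \emph{bipartite} if $F$ is row-finite and $F^0$ is the disjoint union of $F^{0,0}=s(F^1)$ and $F^{0,1}=r(F^1)$. The \emph{upper} and \emph{lower Leavitt path algebras} are then
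\[
LV(F,D)=\sum_{v,v'\in F^{0,0}}vL(F,D)v',\qquad LW(F,D)=\sum_{v,v'\in F^{0,1}}vL(F,D)v'.
\]
\end{definition}

By \cite[Proposition 2.8]{Ara}, these corners agree with the algebras defined there by generators and relations. We will handle them through presentations of monoids.

\begin{definition}
A \emph{word} in a set $X$ of \emph{letters} is an element of the free commutative monoid on $X$. A \emph{presentation} $\cP=(X,R)$ consists of $X$ and a family of relations $a_\rho=b_\rho$, $\rho\in R$, whose sides are nonzero words. Repeated and trivial relations are allowed. We write $M(\cP)$ for the commutative monoid presented by $\cP$, and $a\sim b$ if the words $a,b$ represent the same element of it.

For a word $a=x_1+\dots+x_k$, put $1_a=\operatorname{diag}(x_1,\dots,x_k)$. The $*$-algebra $L(\cP)$ is generated by mutually orthogonal projections $x\in X$ and by the entries of matrices $U_\rho$, subject to
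\[
U_\rho=1_{a_\rho}U_\rho1_{b_\rho},\qquad U_\rho U_\rho^*=1_{a_\rho},\qquad U_\rho^*U_\rho=1_{b_\rho}\qquad(\rho\in R).
\]
\end{definition}

This is the Leavitt path algebra of a hypergraph in the sense of \cite{PrH}. It depends neither on the ordering of the letters in a word nor on the ordering of the two sides of a relation. Note that a nonzero word represents a nonzero element of $M(\cP)$. The algebra $L(F,D)$ is $L(\cP)$ for the presentation with letters $F^0$ and relations
\begin{equation}\label{eq:sep}
v=\sum_{e\in Y}r(e)\qquad(v\in F^0,\ Y\in D_v).
\end{equation}

Let $\cC(\cP)$ be the $K$-linear additive $*$-category whose objects are the ordered words and whose morphisms $b\to a$ are the matrices $T=1_aT1_b$ over $L(\cP)$. To define a linear $*$-functor on $\cC(\cP)$, it suffices to choose an object for each letter and a unitary between the appropriate direct sums for each relation. For a family $\bz=(z_j)_{j\in\Lambda}$ of words, we form the $*$-algebra
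\[
L(\cP;\bz)=\bigoplus_{i,j\in\Lambda}\Hom(z_j,z_i).
\]
Thus $L(\cP;X)=L(\cP)$. Splitting members of $\bz$ into finitely many summands does not change this algebra. If $a\sim b$, then a derivation of $b$ from $a$ gives a unitary $a\to b$, which is a product of permutations and of matrices $U_\rho\oplus1$ and $U_\rho^*\oplus 1$. Hence $L(\cP;\bz)$ depends, up to $*$-isomorphism, only on the classes of the $z_j$ in $M(\cP)$.

\begin{definition}
Two presentations are \emph{equivalent} if they are connected by finitely many of the following moves and their inverses.
\begin{enumerate}
\item[(M1)] Replace a side of one relation by a word which is equivalent to it modulo the other relations.
\item[(M2)] Suppose that $Y\subseteq X$ and that for each $y\in Y$ we have chosen a relation $y=c_y$, where $c_y$ is a word in $X\setminus Y$. Delete $Y$ and the chosen relations, and substitute $c_y$ for $y$ in the remaining ones.
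\end{enumerate}
\end{definition}

A sequence of moves identifies the two monoids, and we use this identification without comment.

\begin{lemma}\label{lem:moves}
If $\cP$ and $\cP'$ are equivalent, then $\cC(\cP)$ and $\cC(\cP')$ are equivalent $K$-linear categories, and $L(\cP;\bz)$ is $*$-isomorphic to $L(\cP';\bz)$ for every family $\bz$ in $M(\cP)=M(\cP')$.
\end{lemma}

\begin{proof}
Suppose that (M1) replaces $a_\rho$ by $a'_\rho$. The other relations provide a unitary $W\colon a_\rho\to a'_\rho$. The substitutions $U'_\rho=WU_\rho$ and $U_\rho=W^*U'_\rho$ give mutually inverse $*$-isomorphisms which fix the letters.

For (M2), let $a'$ be the word obtained from $a$ by the substitution. Let $W_a\colon a'\to a$ be the block diagonal unitary formed by identities and by the unitaries $U_y\colon c_y\to y$ of the chosen relations. Define $G\colon\cC(\cP')\to\cC(\cP)$ by fixing the letters and setting $G(U'_\rho)=W_{a_\rho}^*U_\rho W_{b_\rho}$. Define $H\colon\cC(\cP)\to\cC(\cP')$ by $a\mapsto a'$, $U_y\mapsto1_{c_y}$ and $U_\rho\mapsto U'_\rho$. Then $HG$ is the identity. Moreover $GH(T)=W_a^*TW_b$ for all $T\colon b\to a$, since this holds for the generators. So $H$ is fully faithful and surjective on objects, which proves both assertions.
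\end{proof}

\begin{proposition}\label{prop:dict}
Let $\cP=(X,R)$ be a presentation and let $\bc$ be any family of words.
\begin{enumerate}[\rm(a)]
\item Put $\bz=(a_\rho)_{\rho\in R}\sqcup\bc$. If every letter occurs in a relation or in a member of $\bc$, then there is a bipartite separated graph $(F,D)$ with $*$-isomorphisms
\[
LW(F,D)\cong L(\cP),\quad LV(F,D)\cong L(\cP;\bz),\quad L(F,D)\cong L(\cP;X\sqcup\bz).
\]
\item $L(\cP;X\sqcup\bc)$ is $*$-isomorphic to a lower Leavitt path algebra.
\item Every lower Leavitt path algebra is $*$-isomorphic to $L(\cQ)$ for a presentation $\cQ$ whose letters are the lower vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
We may discard the zero members of $\bc$.

(a) Let $F^{0,1}=X$, and let $F^{0,0}$ be the index set of $\bz$. Each upper vertex $j$ emits a set of edges whose ranges add up to $z_j$. If $j=\rho\in R$, it emits a second set, whose ranges add up to $b_\rho$. These sets form $D_j$. The relations \eqref{eq:sep} are $j=z_j$ and $\rho=b_\rho$, and on eliminating the upper vertices by (M2) we get $\cP$. Now apply Lemma \ref{lem:moves}.

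(b) Adjoin a new letter $y_c$ and a relation $y_c=c$ for each member $c$ of $\bc$. We obtain a presentation $\cP'$ with $L(\cP')\cong L(\cP;X\sqcup\bc)$. Apply (a) to $\cP'$ and the family of all its letters.

(c) Choose one relation \eqref{eq:sep} at each upper vertex and apply (M2).
\end{proof}

By \cite[Theorem 4.3]{AG}, the monoid $\mon(L(F,D))$ is presented by the classes of the vertices and the relations \eqref{eq:sep}. In the bipartite case, the inclusions of $LV(F,D)$ and $LW(F,D)$ induce isomorphisms of $\mon$-monoids \cite[Proposition 5.1]{Ara}. It follows that $\mon(L(\cP))=M(\cP)$ for every $\cP$. In particular, if $X$ is finite, then $\cC(\cP)$ is equivalent to the category of finitely generated projective right $L(\cP)$-modules.

We say that a word is \emph{rigid} if it is equivalent to no other word. This is so when it contains no side of a relation. A letter $x$ is \emph{indispensable} if it occurs in every word equivalent to $x$.

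\begin{lemma}\label{lem:gen}
Let $(y_j)$ be a generating family of $M(\cP)$. Then each rigid letter represents one of the $y_j$. If the family is finite, then the sum of all indispensable letters is at most $\sum_jy_j$.
\end{lemma}

\begin{proof}
Choose a word $\hat y_j$ for each $y_j$. A letter $x$ is equivalent to a sum of words $\hat y_j$. If $x$ is rigid, it is equal to one of them. If $x$ is indispensable, it occurs in one of them, and hence in the word $\sum_j\hat y_j$.
\end{proof}

\section{The separated graph of a weighted graph}\label{sec:corner}

\begin{definition}[\cite{Haz,Ara}]
A \emph{weighted graph} $(E,\omega)$ is a row-finite graph $E$ without isolated vertices, together with a map $\omega\colon E^1\to\N$. If $v$ is not a sink, let $\omega(v)$ be the largest weight of an edge leaving $v$. The $*$-algebra $L(E,\omega)$ is generated by mutually orthogonal projections $v\in E^0$ and elements $e_i=s(e)\,e_i\,r(e)$, where $e\in E^1$ and $1\le i\le\omega(e)$. For each vertex $v$ which is not a sink, we impose
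\[
\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{i,j}\,v\quad(i,j\le\omega(v)),\qquad
\sum_{i\le\omega(v)}e_i^*f_i=\delta_{e,f}\,r(e)\quad(e,f\in s^{-1}(v)),
\]
with the convention that $e_i=0$ for $i>\omega(e)$.
\end{definition}

Let $S_v=\{w_1<\dots<w_k\}$ be the set of weights of the edges leaving $v$. Put $w_0=0$ and $d_i=w_i-w_{i-1}$, and let $r_i$ be the word $\sum r(e)$, where $e$ runs over the edges of weight $w_i$ leaving $v$. The dependence of these symbols on $v$ is suppressed.

\begin{definition}
The presentation $\cP(E,\omega)$ has as letters the vertices of $E$ and, for each vertex $v$, new letters $q_1,\dots,q_{k-1}$. Its relations at $v$ are
\begin{equation}\label{eq:rel}
q_{i-1}+d_iv=q_i+r_i\qquad(1\le i\le k),
\end{equation}
where $q_0=q_k=0$. We write $p_i$ for the left side of \eqref{eq:rel} and $M(E,\omega)$ for the monoid presented. We denote by $(E(\omega),C(\omega))$ the bipartite separated graph given by the proof of Proposition \ref{prop:dict}(a) for $\cP(E,\omega)$ and the empty family $\bc$.
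\end{definition}

For a vertex weighted graph there are no letters $q_i$, and we recover the separated graph of \cite[Definition 2.11]{Ara}. The main theorem of \cite{PrV} states that $\mon(L(E,\omega))\cong M(E,\omega)$, with $[v]$ corresponding to $v$, and that $L(E,\omega)$ is hereditary when $E$ is finite. By induction on $i$, we have in $M(E,\omega)$
\begin{equation}\label{eq:size}
w_iv=q_i+r_1+\dots+r_i=p_i+r_1+\dots+r_{i-1}.
\end{equation}

\begin{theorem}\label{thm:corner}
For every weighted graph there is a $*$-isomorphism
\[
\Phi\colon L(E,\omega)\longrightarrow L(\cP(E,\omega);E^0)
\]
which fixes the vertices. Thus $L(E,\omega)$ is the corner of $LW(E(\omega),C(\omega))$ determined by the lower vertices in $E^0$, and this corner is full.
\end{theorem}

\begin{proof}
Write $A=L(E,\omega)$ and $\cP=\cP(E,\omega)$. We work at a vertex $v$ which is not a sink, and we denote by $U_i\colon q_i+r_i\to p_i$ the unitary of \eqref{eq:rel}. Let $C_i$ be the matrix $(e_j)$ over $A$ with rows $j\le w_i$ and with one column for each edge $e\in s^{-1}(v)$ of weight $w_i$. Let $B_i$ be the matrix with $w_i$ rows formed by the columns of $C_1,\dots,C_i$, extended downwards by zeros. The relations of $A$ at $v$ say that $B_k$ is unitary. Therefore $B_i^*B_i=1_{r_1+\dots+r_i}$, and $Q_i=1_{w_iv}-B_iB_i^*$ is a projection. We have $Q_k=0$ and
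\[
Q_iC_i=0,\qquad C_i^*C_i=1_{r_i},\qquad Q_i+C_iC_i^*=Q_{i-1}\oplus1_{d_iv},
\]
where $Q_0$ is the empty matrix. So $(Q_i\ \ C_i)$ is a unitary from $Q_i\oplus1_{r_i}$ to $Q_{i-1}\oplus1_{d_iv}$. We obtain a $*$-functor $\Psi$ from $\cC(\cP)$ to the category of projection matrices over $A$, with $\Psi(v)=v$, $\Psi(q_i)=Q_i$ and $\Psi(U_i)=(Q_i\ \ C_i)$.

In the other direction, define $V_i\colon q_i\to w_iv$ and $C'_i\colon r_i\to w_iv$ in $\cC(\cP)$, starting from the empty matrix $V_0$, by
\[
(V_i\ \ C'_i)=(V_{i-1}\oplus1_{d_iv})\,U_i .
\]
Form $B'_i$ from $C'_1,\dots,C'_i$ as before. Up to a reordering of summands, $(V_i\ \ B'_i)$ is the product of $(V_{i-1}\ \ B'_{i-1})\oplus1_{d_iv}$ and $U_i\oplus1_{r_1+\dots+r_{i-1}}$. By induction it is unitary. In particular $B'_k$ is a unitary with the prescribed zero entries, so that $v\mapsto v$, $B_k\mapsto B'_k$ defines a $*$-homomorphism $\Phi$. Another induction gives $\Psi(V_i)=Q_i$ and $\Psi(C'_i)=C_i$. Hence $\Psi\Phi$ is the identity of $A$, and $\Phi$ is injective.

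To see that $\Phi$ is surjective, put $V(v)=v$ and $V(q_i)=V_i$, and extend $V$ to words by direct sums. Consider the morphisms $T\colon b\to a$ such that $V(a)TV(b)^*$ has its entries in $\Phi(A)$. They are closed under linear combinations, adjoints and passage to entries. They are closed under products because $V(a)^*V(a)=1_a$. They include the identities and the $U_i$, since
\[
V_iV_i^*=1_{w_iv}-B'_i{B'_i}^*,\qquad V(p_i)\,U_i\,V(q_i+r_i)^*=(V_iV_i^*\ \ C'_i).
\]
So all morphisms have this property, and on taking $a$ and $b$ to be vertices we get surjectivity. The corner is full because $q_i=V_i^*V_i$.
\end{proof}

\begin{remark}\label{rem:q}
Each side of \eqref{eq:rel} contains a vertex, so every word in the letters $q_i$ is rigid (compare \cite{PrV}). Hence the vertices generate $M(E,\omega)$ only when $(E,\omega)$ is vertex weighted. It follows that an isomorphism onto a lower Leavitt path algebra which carries $E^0$ onto the set of lower vertices exists precisely in the case treated by Ara. The isomorphisms of the next section will not be of this kind.
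\end{remark}

\section{The algebras $M_n(L(E,\omega))$}\label{sec:matrix}

For a finite, possibly empty, set $S\subset\N$, we put
\[
\alpha(S)=1+\sum_{j\in S,\ 1<j<\max S}j,\qquad \beta(S)=\max\Big\{1,\sum_{j\in S,\ j>1}j\Big\}.
\]
Both functions are monotone in $S$, and for $\max S\ge2$ they are the numbers of the Introduction. We write $M_\infty(A)$ for the $\N\times\N$ matrices over $A$ with finitely many nonzero entries.

\begin{theorem}\label{thm:suff}
Let $(E,\omega)$ be a weighted graph and let $n\in\N\cup\{\infty\}$. Then, for a suitable bipartite separated graph $(F,D)$, the algebra $M_n(L(E,\omega))$ is $*$-isomorphic to
\begin{enumerate}[\rm(a)]
\item $LW(F,D)$, if $n\ge\alpha(S_v)$ for all $v\in E^0$;
\item $LV(F,D)$, if $n\ge\beta(S_v)$ for all $v\in E^0$;
\item $L(F,D)$, if $n\ge\alpha(S_v)+\beta(S_v)$ for all $v\in E^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $v$ \emph{split} if $w_1=1$ and $k\ge2$. The first relation at such a vertex is $v=q_1+r_1$. By the inverse of (M2), applied at all split vertices at once, we introduce a letter $t_v$ and replace this relation by $t_v=r_1$ and $v=q_1+t_v$. We then use the relations $v=q_1+t_v$ to eliminate all split vertices by (M2). Let $\cP'=(X',R')$ be the result. Every letter of $\cP'$ occurs in a relation.

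The letters of $\cP'$ which belong to $v$ are $q_1,\dots,q_{k-1}$, together with $t_v$ if $v$ is split and with $v$ otherwise. Let $x_v$ be their sum. By \eqref{eq:size}, in either case
\[
x_v=v+\sum_{i<k,\ w_i>1}q_i\le\alpha(S_v)\,v\qquad\text{in }M(E,\omega).
\]
The left sides of the relations which belong to $v$ represent $t_v,p_2,\dots,p_k$ if $v$ is split, and $p_1,\dots,p_k$ otherwise. Let $y_v$ be their sum. Again by \eqref{eq:size}, we have $p_i\le w_iv$, and $t_v+p_2=w_2v$ if $v$ is split. Therefore $y_v\le\beta(S_v)\,v$.

Let $n$ be finite. Theorem \ref{thm:corner} and Lemma \ref{lem:moves} give
\[
M_n(L(E,\omega))\cong L(\cP';(nv)_{v\in E^0}).
\]
In the three cases we can write $nv$ as $x_v+c_v$, as $y_v+c_v$ and as $x_v+y_v+c_v$ respectively. Put $\bc=(c_v)$, and split $x_v$ and $y_v$ into their summands. The family $(nv)$ becomes
\[
X'\sqcup\bc,\qquad (a_\rho)_{\rho\in R'}\sqcup\bc,\qquad X'\sqcup(a_\rho)_{\rho\in R'}\sqcup\bc
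\]
respectively, and Proposition \ref{prop:dict} applies. For $n=\infty$ the family consists of countably many copies of each vertex $v$. We treat the first $\alpha(S_v)+\beta(S_v)$ copies as above and add the others to $\bc$.
\end{proof}

\begin{corollary}
If every edge $e$ has weight $1$ or $\omega(s(e))$, and in particular if all weights are at most $2$, then $L(E,\omega)$ is $*$-isomorphic to a lower Leavitt path algebra.\qed
\end{corollary}

Theorem \ref{thm:suff} and the monotonicity of $\alpha$ and $\beta$ prove one half of the result announced in the Introduction. For the other half, a single graph serves for all three bounds.

\begin{theorem}\label{thm:sharp}
Let $S\subset\N$ be finite with $\max S\ge2$. There is a finite weighted graph $(E,\omega)$, with two vertices and set of weights $S$, which has the following properties for all $n\in\N$.
\begin{enumerate}[\rm(a)]
\item If the ring $M_n(L(E,\omega))$ is isomorphic to a lower Leavitt path algebra, then $n\ge\alpha(S)$.
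\item If it is isomorphic to an upper Leavitt path algebra, then $n\ge\beta(S)$.
\item If it is isomorphic to the Leavitt path algebra of a finitely separated graph, then $n\ge\alpha(S)+\beta(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $S=\{w_1<\dots<w_k\}$, and let $N\ge w_k$ be a large integer. The graph has vertices $v$ and $z$, and all its edges go from $v$ to $z$. There is one edge of weight $w_i$ for each $i<k$, and there are $N$ edges of weight $w_k$. So $M=M(E,\omega)$ has relations $p_i=b_i$, where $b_i=q_i+z$ for $i<k$ and $b_k=Nz$. With $\varepsilon=w_k/(N+k-1)$, the formulas
\[
\mu(v)=1,\qquad\mu(z)=\varepsilon,\qquad\mu(q_i)=w_i-i\varepsilon\quad(1\le i<k)
\]
define a homomorphism $\mu\colon M\to[0,\infty)$, and $\mu(p_i)=w_i-(i-1)\varepsilon$.

Let $\mathcal A$ consist of $z$, of $q_1,\dots,q_{k-1}$, and also of $v$ if $w_1>1$. These letters are rigid. Let $\mathcal B=\{p_i: w_i>1\}$. These words have length at least two, so none is equivalent to a member of $\mathcal A$, and for large $N$ they are distinguished from each other by $\mu$. Thus $\mathcal A$ and $\mathcal B$ give disjoint sets of distinct elements of $M$. As $N\to\infty$,
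\begin{equation}\label{eq:lim}
\sum_{a\in\mathcal A}\mu(a)\to\alpha(S),\qquad\sum_{p\in\mathcal B}\mu(p)\to\beta(S),\qquad\mu(v+z)\to1 .
\end{equation}

We claim that for each $p_i\in\mathcal B$, every presentation $\cQ$ of $M$ has a relation whose sides represent $p_i$. (Such elements play the role of the Betti elements in factorization theory.) Suppose that $\cQ$ has none. For each letter $y$ of $\cQ$ choose a word $\hat y$ of $\cP(E,\omega)$ which represents it, and extend $y\mapsto\hat y$ additively. The letters of $b_i$ are rigid, so by Lemma \ref{lem:gen} there is a word $c$ of $\cQ$ with $\hat c=b_i$. Suppose that $c=a+c_0$, where $a=b$ is a relation of $\cQ$, read in either direction. By assumption $c_0\ne0$, so $\hat a$ is a proper subword of $b_i$. All proper subwords of $b_i$ are rigid, and hence $\hat b=\hat a$. Repeating this argument, we see that $\hat c=b_i$ for \emph{every} word $c$ of $\cQ$ which represents $p_i$. Now $p_i=v+p'$ with $p'\ne0$, so we may take $c=c_1+c_2$, where $c_1$ represents $v$ and $c_2\ne0$. Then $\hat c_1$ is a proper subword of $b_i$ which is equivalent to $v$. By rigidity it equals $v$. But $v$ does not occur in $b_i$, and the claim follows.

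Suppose that $M_n(L(E,\omega))$ is isomorphic to $LW(F,D)$, to $LV(F,D)$ or to $L(F,D)$. Then \eqref{eq:sep} is a presentation of $M$, in which $n(v+z)$ is the sum of the lower vertices, of the upper vertices or of all vertices respectively. The sum is finite because the algebra is unital. In the first case the lower vertices generate $M$, so their classes include $\mathcal A$ by Lemma \ref{lem:gen}. In the second case the sides of each relation \eqref{eq:sep} represent an upper vertex, so by the claim the classes of the upper vertices include $\mathcal B$. In the third case, for the same two reasons, the classes of the vertices include $\mathcal A\sqcup\mathcal B$. Now apply $\mu$. If $N$ is large enough in terms of $S$, then \eqref{eq:lim} gives $n>\alpha(S)-1$, $n>\beta(S)-1$ and $n>\alpha(S)+\beta(S)-1$ respectively.
\end{proof}

For $S=\{1,\dots,m\}$ the three bounds are $\binom m2$, $\binom{m+1}2-1$ and $m^2-1$. For $S=\{m\}$ they are $1$, $m$ and $m+1$, the matrix sizes which appear for the Leavitt algebras in \cite[Proposition 2.12]{AG}.

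\section{The $\mon$-monoid and lower Leavitt path algebras}\label{sec:monoid}

In this section $(E,\omega)$ is finite, $M=M(E,\omega)$, and $u=\sum_{v\in E^0}v$ is the class of the unit.

\begin{definition}
We denote by $\nu=\nu(E,\omega)$ the least $n\in\N$ such that $nu$ is the sum of a finite generating family of $M$.
\end{definition}

Such an $n$ exists by \eqref{eq:size}, and $\nu$ depends only on the pair $(M,u)$. For an element $p$ of a commutative monoid, put
\[
I(p)=\{z: p+z\le p\}.
\]
This is an order-ideal, and $p\le p'$ implies $I(p)\subseteq I(p')$. An order-ideal $I$ has \emph{Riesz decomposition} if, whenever $a\le b+c$ with $b,c\in I$, we can write $a=b'+c'$ with $b'\le b$ and $c'\le c$. We will use the following condition.
\begin{enumerate}
\item[(R)] For each vertex $v\notin I(u)$, the order-ideal $I(v)$ has Riesz decomposition.
\end{enumerate}

A redundant generator can always be removed from a presentation of a monoid. The usual argument first adds a redundant relation, and this changes the algebra $L(\cP)$. The next lemma removes the generator by our moves alone.

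\begin{lemma}\label{lem:elim}
Let $\cP=(X,R)$ be a finite presentation and let $x$ be a letter which is not indispensable. Suppose that $x\notin I(x)$ and that $I(x)$ has Riesz decomposition. Then $\cP$ is equivalent to a finite presentation with letters $X\setminus\{x\}$, each representing the same element as before.
\end{lemma}

\begin{proof}
Put $I=I(x)$. Consider the finite presentations $\cQ$ equivalent to $\cP$ whose letters are those of $X\setminus\{x\}$ and one further letter $y$ with $x\le y\le x$. In each of them $I(y)=I$ and $y\notin I$. Also $y$ is equivalent to a word not containing $y$, because $X\setminus\{x\}$ generates the monoid. If some $\cQ$ has a relation $y=c$ where $c$ does not contain $y$, we finish by (M2). We assume that this never happens and derive a contradiction.

Since $x$ is not rigid, $\cP$ then has a relation $x=x+h$. Choose $\cQ$ and a relation
\[
\tau\colon\ y=y+h
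\]
of $\cQ$ so that the order-ideal $J\subseteq I$ generated by $h$ is maximal. This is possible because a finitely generated monoid has only finitely many order-ideals. We write $j\in J$ when the word $j$ represents an element of $J$. Such a word does not contain $y$. Hence two equivalent words in $J$ are connected by relations which do not involve $y$, and by (M1) one may be substituted for the other in any relation which does involve $y$.

Let $\Omega$ be the set of words $y+j$ with $j\in J$. A derivation from $y$ to a word not containing $y$ must leave $\Omega$. The first step which does so uses a relation
\[
\rho\colon\ y+j=c,\qquad j\in J,\quad c\notin\Omega .
\]
Clearly $\rho\ne\tau$. If $c$ contains $y$, then $c=y+i$ with $i\notin J$. In this case $y+i\sim y+j\le y$, so $i\in I$ and $i$ does not contain $y$.

Since $j$ is bounded by a multiple of $h$, Riesz decomposition allows us to assume that $j=g_1+\dots+g_l$, with words $g_1,\dots,g_l\le h$. If $l\ge1$, we decrease $l$ as follows. Choose a word $t$ with $g_1+t\sim h$, and replace $\tau$ by $y=y+g_1+t$. Adjoin a letter $y'$ and the relation $\tau'\colon y'=y+g_1$. Using $\tau'$ and (M1), rewrite $\tau$ and $\rho$ as
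\[
y=y'+t,\qquad y'+g_2+\dots+g_l=c .
\]
Now eliminate $y$ by means of the first of these. The relations $\tau'$ and $\rho$ become
\[
y'=y'+t+g_1,\qquad y'+g_2+\dots+g_l=c',
\]
where either $c'=c$ does not contain $y'$, or $c'=y'+t+i$ with $t+i\in I\setminus J$. Since $y\le y'\le y$ and $t+g_1$ generates $J$, we are in the same situation with $l-1$ in place of $l$.

We may therefore assume that $\rho$ is $y=c$. By our assumption $c=y+i$ with $i\notin J$. Using $\rho$ and (M1), we replace $\tau$ by $y=y+h+i$. This contradicts the maximality of $J$.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $(E,\omega)$ be a finite weighted graph and let $n\in\N$.
\begin{enumerate}[\rm(a)]
\item If $n<\nu$, the ring $M_n(L(E,\omega))$ is not isomorphic to a lower Leavitt path algebra.
\item If $n>\nu$, then $M_n(L(E,\omega))$ is $*$-isomorphic to a lower Leavitt path algebra.
\item If {\rm(R)} holds, then the conclusion of {\rm(b)} also holds for $n=\nu$.
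\end{enumerate}
Condition {\rm(R)} holds if $E$ is strongly connected, if $L(E,\omega)$ is directly finite, or if $L(E,\omega)$ is properly infinite.
\end{theorem}

\begin{proof}
(a) The lower vertices of a unital lower Leavitt path algebra generate its $\mon$-monoid, and their sum is the unit.

For (b) and (c), it is enough to find a finite presentation equivalent to $\cP(E,\omega)$ in which the sum of all the letters is at most $nu$. The conclusion then follows from Theorem \ref{thm:corner}, Lemma \ref{lem:moves} and Proposition \ref{prop:dict}(b).

(b) By Remark \ref{rem:q} and Lemma \ref{lem:gen}, the sum of the letters $q_i$ over all vertices is at most $\nu u$. So the sum of all letters of $\cP(E,\omega)$ is at most $(\nu+1)u$.

(c) Among the finite presentations equivalent to $\cP(E,\omega)$ whose letters form a subset of the original letters, choose one with the fewest letters. Let $x\notin I(u)$ be one of its letters. If $x$ is a vertex, then $I(x)\subseteq I(u)$, so $x\notin I(x)$, and $I(x)$ has Riesz decomposition by (R). If $x$ is one of the $q_i$, then $I(x)=0$ by Remark \ref{rem:q}. In both cases Lemma \ref{lem:elim} and minimality show that $x$ is indispensable. By Lemma \ref{lem:gen}, the sum $a$ of the letters outside $I(u)$ satisfies $a\le\nu u$. The sum $b$ of the other letters lies in $I(u)$, and so $a+b\le\nu u+b\le\nu u$.

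It remains to verify (R) in the three cases. If $L(E,\omega)$ is directly finite, then $I(v)\subseteq I(u)=0$ for every vertex $v$. If it is properly infinite, that is, if $2u\le u$, then all vertices lie in $I(u)$. Suppose that $E$ is strongly connected and that $v\notin I(u)$. By \eqref{eq:size}, an order-ideal which contains one vertex contains all of them. As $v\notin I(v)$, the order-ideal $I(v)$ contains no vertex. By Remark \ref{rem:q} it is a free commutative monoid, and so it has Riesz decomposition.
\end{proof}

\subsection{Two examples}
We first settle the case of one vertex, which includes the $(m,n)$-weighted graphs studied in \cite[Section 5.1]{Ara}.

\begin{example}
Let $E$ have one vertex $v$, with $n_i\ge1$ loops of weight $w_i$ for $1\le i\le k$. Put $\Gamma=\{i:(d_i,n_i)\ne(1,1)\}$. Then $L(E,\omega)$ is isomorphic, or equivalently $*$-isomorphic, to a lower Leavitt path algebra if and only if
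\[
|\Gamma|\le1,\qquad\text{or}\quad d_{\min\Gamma}=1,\qquad\text{or}\quad n_{\max\Gamma}=1 .
\]
For instance, two loops of weights $2,3$ give a lower Leavitt path algebra, whereas three loops of weights $2,3,3$ do not.
\end{example}

\begin{proof}
The relations are $q_{i-1}+d_iv=q_i+n_iv$, and all letters are indispensable. By Lemma \ref{lem:gen} and Theorem \ref{thm:crit}, we have to decide when $v+q_1+\dots+q_{k-1}\le v$, that is, when all $q_i$ lie in $I=I(v)$. For $i\notin\Gamma$ we have $q_{i-1}+v=q_i+v$, so $q_{i-1}\in I$ if and only if $q_i\in I$. Since $q_0=q_k=0$, this settles the case $|\Gamma|\le1$.

Now let $g=\min\Gamma<h=\max\Gamma$. The same argument gives $q_i\in I$ for $i<g$ and for $i\ge h$. If $d_g=1$, then $n_g\ge2$, so $2v\le q_{g-1}+v\le v$ and $I=M$. If $n_h=1$, then similarly $2v\le q_h+v\le v$. Suppose finally that $d_g,n_h\ge2$. Consider the words which contain $v$ exactly once and contain none of $q_g,\dots,q_{h-1}$. No relation with index $g\le i\le h$ applies to such a word, and the other relations preserve this set of words. Hence $q_g\notin I$.
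\end{proof}

Our second example shows that (R) cannot be omitted from Theorem \ref{thm:crit}(c), and that no other condition on $(M,u)$ can be necessary and sufficient.

\begin{example}
There are finite weighted graphs $(E,\omega)$ and $(E',\omega')$ with isomorphic pairs $(M,u)$ and with $\nu=1$, such that $L(E',\omega')$ is $*$-isomorphic to a lower Leavitt path algebra, while $L(E,\omega)$ is not isomorphic to one as a $K$-algebra.
\end{example}

\begin{proof}
The graph $E$ has vertices $a,b,c,f,x$ and the following edges:
\begin{itemize}
\item two edges $a\to b$ of weight $2$;
\item a loop at $x$ and an edge $x\to a$, both of weight $1$;
\item an edge $c\to f$ of weight $2$, and edges $c\to x$ and $c\to b$ of weight $3$.
\end{itemize}
So $\cP=\cP(E,\omega)$ has one extra letter $q$, and its relations are
\[
2a=2b,\qquad x=x+a,\qquad 2c=q+f,\qquad q+c=x+b .
\]
In $M$ we have $x=x+2a=x+2b=q+c+b$. It follows that $M$ is also presented by
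\begin{equation}\label{eq:small}
2a=2b,\qquad q+c=q+c+a,\qquad 2c=q+f
\end{equation}
on the letters $a,b,c,f,q$, and that $u=(a+b+c+f+q)+(b+c)$. Thus $\nu=1$.

To obtain $(E',\omega')$, replace the edge $c\to b$ by an edge of weight $1$ from a new vertex $b'$ to $b$. The last relation of $\cP$ is then replaced by $q+c=x$ and $b'=b$. Eliminating $x$ and $b'$ by (M2), we arrive at \eqref{eq:small}, and the class of the unit is the element $u$ above. So the two pairs are isomorphic, and $L(E',\omega')$ is a lower Leavitt path algebra by Proposition \ref{prop:dict}(b).

Suppose now that $L(E,\omega)$ is isomorphic to a lower Leavitt path algebra. By Proposition \ref{prop:dict}(c), there is a presentation $\cQ$ of $M$, with finitely many letters whose sum is $u$, and a $K$-linear equivalence $\cC(\cQ)\simeq\cC(\cP)$ inducing the identity of $M$. We reach a contradiction in three steps.

\emph{Step 1: reduction to three letters.} The letters $a,b,c,f,q$ are rigid in $\cP$, so they are represented by letters of $\cQ$, to which we give the same names. Define a homomorphism $\mu$ on $M$ by
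\[
\mu(a)=\mu(b)=0,\qquad\mu(c)=\mu(f)=\mu(q)=1,\qquad\mu(x)=2 .
\]
Since $\mu(u)=4$, any other letter $y$ of $\cQ$ has $\mu(y)\le1$. The only relation of $\cP$ which applies to a word with $\mu\le1$ is $2a=2b$, and it preserves length. Hence $y+z=y$ implies $z=0$. The letter $y$ is not rigid in $\cQ$, because $a,b,c,f,q$ generate $M$. So $\cQ$ has a relation $y=c_y$ where $c_y$ does not contain $y$, and we can eliminate $y$ by (M2). We may therefore assume that the letters of $\cQ$ are exactly $a,b,c,f,q$; from now on only the equivalence of categories is used. The only words representing $2c$ are $2c$ and $q+f$, so $2c=q+f$ is a relation of $\cQ$.

In both categories, factor out the morphisms which pass through a multiple of $q$. This amounts to erasing $q$ from the two presentations. (Multiples of $q$ are rigid, so a side becomes zero only in a relation $lq=lq$, which disappears.) Then eliminate $f=2c$ from both, and eliminate $c=x+b$ from the one derived from $\cP$. We obtain a $K$-linear equivalence $\cC(\cQ_1)\simeq\cC(\cP_1)$, where
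\[
\cP_1=\langle a,b,x\mid 2a=2b,\ x=x+a\rangle
\]
and $\cQ_1$ has letters $a,b,c$, corresponding to the objects $a$, $b$ and $x+b$. We identify the two categories. Observe that the relations of $\cP_1$ preserve the number of letters $x$ and the parity of the number of letters $b$.

\emph{Step 2: the relations of $\cQ_1$.} Each relation of $\cQ_1$ has the same number of letters $c$ on both sides. Let $\mathcal I$ be the ideal of morphisms which pass through a word in $a,b$. Computing in $\cP_1$, we find that $\End(c)$ modulo $\mathcal I$ is $K[t,t^{-1}]$. Computing in $\cQ_1$, it is the free product of the algebras generated by a universal unitary $l\times l$ matrix, with one factor for each relation having $l\ge1$ letters $c$ on each side. If there were two factors, or one with $l\ge2$, then by specializing to diagonal matrices we could map this algebra onto the group algebra of a free group of rank two. So exactly one relation involves $c$, and it has $l=1$.

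As $c\sim c+a$, this relation is $c=c+h$ for a nonzero word $h$ in $a,b$. The other relations of $\cQ_1$ hold in $\langle a,b\mid2a=2b\rangle$, so they preserve length. Therefore $c\sim c+a$ forces $h$ to have length one. By parity $h\ne b$. Thus the only relation of $\cQ_1$ involving $c$ is $c=c+a$.

\emph{Step 3: comparison of two bases.} The ring $\Delta=\End(a)$ is a domain. Indeed $L(\cP_1)$ is the algebra of a finite weighted graph, so it is hereditary, and the projective module $a$ is indecomposable because the letter $a$ is rigid. A nonzero endomorphism of $a$ has projective image, so its kernel is a proper direct summand and must vanish.

Write the unitary of the relation $x=x+a$ as $(T\ \ \iota)$, with $T\colon x\to x$ and $\iota\colon a\to x$. A product of generators leading from $a$ to $x$ enters $x$ for the last time through $\iota$, and continues with factors $T$ and $T^*$. Since $T^*T=x$, $T^*\iota=0$ and $\iota^*\iota=a$, the elements $T^n\iota$, $n\ge0$, form a basis of the right $\Delta$-module $\Hom(a,x)$. So $H=\Hom(a,c)$ is the union of the submodules
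\[
H_N=\Hom(a,b)\oplus\bigoplus_{n<N}T^n\iota\Delta\qquad(N\ge0).
\]
For $\xi\in H$, let $\deg\xi$ be the least $N$ with $\xi\in H_N$. The same argument, applied to the relation $c=c+a$ of $\cQ_1$, gives a $\Delta$-basis $(\xi_n)_{n\ge0}$ of $H$ and an element $Z\in\End(c)$, the analogue of $T^*$, such that
\[
Z\xi_0=0,\qquad Z\xi_{n+1}=\xi_n .
\]
The class of $Z$ modulo $\mathcal I$ is a unit which, with its inverse, generates $K[t,t^{-1}]$. Extending $T$ and $T^*$ by zero on $b$, we therefore have $Z=\lambda T+G$ or $Z=\lambda T^*+G$, with $\lambda\in K^\times$ and $G\in\mathcal I$. Since $b\le2a$, the morphism $G$ passes through a multiple of $a$, and so $GH\subseteq H_N$ for some $N$. If $Z=\lambda T+G$, then $Z$ raises every degree greater than $N$, which is impossible because $Z$ is locally nilpotent on $H$. Hence $Z=\lambda T^*+G$. It follows that $ZH_{N+1}\subseteq H_N$, and that $\deg Z\xi=\deg\xi-1$ whenever $\deg\xi>N+1$.

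Let $n_0$ be the least index with $\xi_{n_0}\notin H_N$. By the last sentence and induction, $\deg\xi_{n+1}=\deg\xi_n+1$ for all $n\ge n_0$. Since $\Delta$ is a domain, $\deg(\xi_n\delta)=\deg\xi_n$ for $n\ge n_0$ and $0\ne\delta\in\Delta$. So a linear combination of the $\xi_n$ lies in $H_N$ exactly when it involves only indices $n<n_0$. Consequently
\[
\Hom(a,b+Na)\cong H_N\cong\Delta^{n_0}\cong\Hom(a,n_0a).
\]
The functor $\Hom(a,-)$ is fully faithful on direct summands of multiples of $a$. Hence $b+Na=n_0a$ in $\mon(L(\cP_1))=M(\cP_1)$. This contradicts the invariance of the parity of the number of letters $b$.
\end{proof}

\end{document}
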